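\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,paralist,xspace}
\setdefaultenum{\upshape (i)}{}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\vp}{\varphi}
\newcommand{\Ld}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LC}{\nabla^{\textup{LC}}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\ST}{\textsc{st}\xspace}
\newcommand{\SST}{\textsc{sst}\xspace}
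\newcommand{\SKT}{\textsc{skt}\xspace}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
  \LARGE\bfseries Odd torsion geometry without roots
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Conti and Madsen proved that every compact connected Lie group of odd
dimension carries a left-invariant Sasaki with torsion structure whose
torsion form is closed. We give a short proof which rests on the Jacobi
identity and the diagonalisation of a skew-symmetric matrix. It involves no
maximal torus, root system or Killing form, and no uniqueness theorem for
connections.

In an independent final section, we show that the existence criterion for
moment maps in the same paper needs an additional hypothesis, and we give a
corrected statement.
\end{abstract}

\section{Introduction}
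\label{sec:intro}

Metric connections with closed, skew-symmetric torsion occur in the field
equations of string theory, and compact Lie groups are the basic models. In
even dimensions, such a group has left-invariant complex structures, by
Samelson \cite{Samelson} and Wang \cite{Wang}, and these give rise to strong
K\"ahler with torsion (\SKT) structures \cite{Spindel}. In odd dimensions,
Morimoto \cite{Morimoto} found left-invariant normal almost contact
structures. Building on Friedrich and Ivanov \cite{FI}, Conti and Madsen
introduced strong Sasaki with torsion (\SST) structures, and proved that every
odd-dimensional compact connected Lie group has a left-invariant one
\cite[Theorem~2.8]{CM}. These groups have since reappeared in the
classification of flat Sasaki with torsion manifolds \cite[Section~4]{BFFG}.

The argument in \cite{CM} follows Samelson's. It starts from an ordered root
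decomposition and a metric built from the Killing form, checks normality in
six cases, and identifies the torsion through the uniqueness theorem of
\cite{FI}. One may instead deduce normality from Samelson's theorem for
\(G\times S^1\), but this only moves the root theory into a citation. The
recent new proofs of Wang's theorem also rely on structure theory: Borel
subalgebras in \cite{NW}, and roots and maximal tori in \cite{Pham}.

Our proof, in Section~\ref{sec:groups}, has two steps. Lemma~\ref{lem:key}
produces an almost contact metric structure such that the Cartan \(3\)-form
vanishes on the sum of two of its eigenspaces. We diagonalise \(\ad_A\) for an
\emph{arbitrary} non-central \(A\), and leave the kernel to induction. Since
this kernel need not be Abelian, there is no torus or regular element to be
found. In Theorem~\ref{thm:main}, a single substitution then gives both
normality and the torsion. The proof covers every bi-invariant metric, and
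does not need the group to be connected.

What we offer is the proof; the structures themselves are those of Samelson,
Morimoto and Conti--Madsen. Two of the ingredients also have a history. Taking
the sign of the eigenvalues of \(-i\ad_A\) is the classical way to define a
complex structure on an adjoint orbit \cite[Chapter~8]{Besse}, and a descent
through centralisers, there governed by roots, occurs in Joyce's construction
of hypercomplex structures \cite{Joyce}.

The other existence theorem of Conti and Madsen, \cite[Theorem~4.9]{CM},
concerns moment maps. As stated it is not correct:
Section~\ref{sec:moment} contains a counterexample and a repair. Nothing in
Section~\ref{sec:groups} depends on this. References to \cite{CM} follow the
numbering of the arXiv version.

\section{Sasaki with torsion structures on Lie groups}
\label{sec:groups}

After fixing conventions, we prove an algebraic lemma and deduce the theorem
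from it.

\subsection{Basic definitions}

An \emph{almost contact metric structure} \((g,\xi,\eta,\vp)\) consists of a
Riemannian metric \(g\), a unit vector field \(\xi\) with dual \(1\)-form
\(\eta\), and a skew-symmetric endomorphism \(\vp\) such that
\(\vp^2=-1+\eta\otimes\xi\). We use the same term on a single Euclidean vector
space. The eigenvalues of \(\vp\) lie in \(\{i,0,-i\}\), and its kernel is
spanned by \(\xi\). Put \(F=g(\vp\cdot,\cdot)\) and
\(d^\vp\alpha=d\alpha(\vp\cdot,\dotsc,\vp\cdot)\), and define
\begin{gather*}
S(X,Y)=[\vp X,\vp Y]+\vp^2[X,Y]-\vp[\vp X,Y]-\vp[X,\vp Y]+d\eta(X,Y)\xi,\\
c=\eta\wedge d\eta+d^\vp F.
\end{gather*}

\begin{definition}[\cite{CM}]
The structure is \emph{Sasaki with torsion}, or \ST, if it is normal, meaning
\(S=0\), and \(\xi\) is Killing. Its \emph{torsion form} is \(c\), and its
\emph{\ST connection} \(\nabla\) is given by
\(g(\nabla_XY,Z)=g(\LC_XY,Z)+c(X,Y,Z)/2\). An \ST structure with \(dc=0\) is
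called \SST.
\end{definition}

Let \(\g\) be a real Lie algebra with an inner product \(g\) which is
\emph{invariant}, in the sense that every \(\ad_A\) is skew-symmetric. Then
\[ b(X,Y,Z)=g([X,Y],Z) \]
is a \(3\)-form, the Cartan form. It is invariant too, because the Jacobi
identity gives
\begin{equation}
\label{eq:invariance}
\begin{split}
b([A,X],Y,Z)+b(X,[A,Y],Z)&=g([A,[X,Y]],Z)\\
&=-b(X,Y,[A,Z]).
\end{split}
\end{equation}
All tensors are extended complex multilinearly to \(\g_\bC\).

\subsection{Induction on centralisers}

\begin{lemma}
\label{lem:key}
An odd-dimensional Lie algebra \(\g\) with an invariant inner product \(g\)
has an almost contact metric structure \((g,\xi,\eta,\vp)\) such that \(b\)
restricts to zero on
\[ W=\bC\xi\oplus\ker(\vp-i)\subset\g_\bC. \]
\end{lemma}

\begin{proof}
We use induction on the dimension. If \(\g\) is Abelian, then \(b=0\) and any
structure will do: let \(\xi\) be one vector of an orthonormal basis, and pair
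off the others.

Otherwise, choose any \(A\in\g\) with \(\ad_A\neq0\). Since \(\ad_A\) is real
and skew-symmetric, \(\g_\bC\) is the direct sum of the spaces
\(V_\lambda=\ker(\ad_A-i\lambda)\), with \(\lambda\) real, and
\(\overline{V_\lambda}=V_{-\lambda}\). The invariance of \(g\) and \(b\) gives
\begin{alignat}{2}
g(V_\lambda,V_\mu)&=0&\quad&\text{unless }\lambda+\mu=0,\label{eq:g}\\
b(V_\lambda,V_\mu,V_\nu)&=0&&\text{unless }\lambda+\mu+\nu=0.\label{eq:b}
\end{alignat}
The centraliser \(\z=\ker\ad_A\) is a proper subalgebra, and it has odd
dimension because a skew-symmetric map has even rank. By induction, \(\z\) has
a structure for which \(b\) vanishes on the corresponding subspace
\(W_0\subset\z_\bC=V_0\). Keep \(\xi\), and extend \(\vp\) by
\[ \vp|_{V_\lambda}=i\sgn\lambda,\qquad\lambda\neq0. \]
This extension commutes with conjugation, is skew-symmetric by \eqref{eq:g},
and squares to \(-1\) on \(\z^\perp\). So it is an almost contact metric
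structure on \(\g\), with
\[ W=W_0\oplus\bigoplus_{\lambda>0}V_\lambda. \]
Three non-negative numbers have zero sum only if they are all zero. By
\eqref{eq:b}, the only possible component of \(b|_W\) is therefore
\(b|_{W_0}\), which vanishes.
\end{proof}

\subsection{Left-invariant SST structures}

Averaging an inner product over the adjoint action gives a bi-invariant metric
on any compact Lie group. The next result thus contains
\cite[Theorem~2.8]{CM}.

\begin{theorem}
\label{thm:main}
Let \(G\) be an odd-dimensional Lie group with a bi-invariant metric \(g\).
Then \(G\) has a left-invariant \SST structure with metric \(g\). Its torsion
form is \(c=-b\), which is also coclosed, and its \ST connection is flat.
\end{theorem}

\begin{proof}
Extend the structure of Lemma~\ref{lem:key} to \(G\) by left translation. Then
\(\xi\) is Killing, since \(\ad_\xi\) is skew-symmetric. For left-invariant
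vector fields we have \(d\eta(X,Y)=-\eta([X,Y])\) and
\(dF(X,Y,Z)=-\sum F([X,Y],Z)\), where sums are cyclic in \(X,Y,Z\). Using that
\(\vp\) is skew-symmetric and \(\vp^2=-1+\eta\otimes\xi\), we get
\begin{align*}
g(S(X,Y),Z)&=-b(X,Y,Z)+\textstyle\sum b(\vp X,\vp Y,Z),\\
(\eta\wedge d\eta)(X,Y,Z)&=-\textstyle\sum b(X,Y,Z+\vp^2Z),\\
dF(X,Y,Z)&=\textstyle\sum b(X,Y,\vp Z).
\end{align*}
Now let \(X,Y,Z\in\g_\bC\) be eigenvectors of \(\vp\), with eigenvalues
\(ix,iy,iz\), where \(x,y,z\in\{1,0,-1\}\). The formulae above become
\begin{align*}
g(S(X,Y),Z)&=-(1+xy+yz+zx)\,b(X,Y,Z),\\
c(X,Y,Z)&=\bigl(x^2+y^2+z^2-3+xyz(x+y+z)\bigr)\,b(X,Y,Z).
\end{align*}
As \(b\) is real, it vanishes on both \(W\) and \(\overline W\). So if
\(b(X,Y,Z)\neq0\), then both \(1\) and \(-1\) occur among \(x,y,z\). The two
coefficients are symmetric polynomials, and at \(x=1\), \(y=-1\) they equal
\(0\) and \(-1\), whatever \(z\) is. Hence \(S=0\) and \(c=-b\).

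Finally, the Koszul formula gives \(\LC_XY=[X,Y]/2\) on \(\g\), so
\eqref{eq:invariance} says that \(\LC b=0\). Thus \(c\) is closed and
coclosed. Moreover, \(c=-b\) means that \(\nabla_XY=0\) for all \(X,Y\in\g\),
so \(\nabla\) is flat.
\end{proof}

\begin{remark}
The construction yields a little more than we have stated.
\begin{compactenum}
\item Any unit vector \(\xi\in\g\) can be prescribed as the Reeb vector. In
the inductive step, take \(A=\xi\) if \(\xi\) is not central, and any
non-central \(A\) otherwise. In both cases \(\xi\in\z\).
\item Every structure constructed in \cite[Theorem~2.8]{CM} is obtained. Given
a maximal torus and positive roots, take \(A\) in the open positive chamber.
Then \(\z\) is the Lie algebra of the torus, on which the choice of structure
is free.
\item In even dimensions, the same proof applies with \(\xi\) and \(\eta\)
deleted. It gives Samelson's complex structures \cite{Samelson} together with
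the \SKT property \cite{Spindel}.
\end{compactenum}
\end{remark}

\begin{example}
Consider \(\mathfrak u(3)\) with \(g(X,Y)=-\tr(XY)\), and write \(E_{jk}\) for
the matrix units. The choice \(A=iE_{11}\) makes \(\vp=i\) on \(E_{12}\) and
\(E_{13}\), and leaves \(\z=\mathfrak u(1)\oplus\mathfrak u(2)\). Inside
\(\z\), the choice \(A=iE_{22}\) makes \(\vp=i\) on \(E_{23}\). What remains
is Abelian, and we may put \(\xi=iE_{11}\) and \(\vp(iE_{22})=iE_{33}\).
\end{example}

\section{Moment maps}
\label{sec:moment}

In this section, \(M\) is a connected \SST manifold with a free, structure
preserving action of a compact Lie group \(G\). We denote \(X\in\g\) and its
fundamental vector field by the same letter, and `basic' refers to the Reeb
foliation. A \emph{global \(G\)-moment map} is a basic equivariant map
\(\mu\colon M\to\g^*\) such that \(d\mu(\vp X)\) is nowhere zero for each
\(X\neq0\). In the Cartan model of equivariant cohomology, the differential is
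\((d_G\omega)_X=d\omega_X-X\hook\omega_X\). According to
\cite[Theorem~4.9]{CM}, a global \(G\)-moment map exists under the following
hypotheses:
\begin{compactenum}[(a)]
\item the \(\ddb\) lemma: a basic \((1,1)\)-form which is zero in basic
cohomology equals \(\ddb f\) for a basic function \(f\);
\item the equivariant \(\ddb\) lemma: each \(d_G\)-exact \(p\in S^2(\g^*)^G\)
has the form \(p(X)=-d\sigma_X(\vp X)\) for an equivariant map
\(\sigma\colon M\to\g^*\);
\item \(c\) has a closed equivariant extension: there is
\(\alpha\in(\g^*\otimes\Omega^1(M))^G\) with \(d\alpha_X=X\hook c\) and
\(\alpha_X(X)=0\).
\end{compactenum}

\paragraph{A counterexample}
A global \(G\)-moment map cannot exist if a non-zero fundamental vector field
is tangent to \(\xi\) somewhere. The three hypotheses do not exclude this.

\begin{proposition}
\label{prop:counter}
Give \(S^3\times\bC^3\) the product of the standard Sasaki and flat K\"ahler
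structures, and let \(G=\mathrm U(1)\) act on the open subset
\[ M=\{(z_1,z_2,w)\in S^3\times\bC^3\colon\,(z_1,w)\neq0\} \]
by \(e^{is}\cdot(z_1,z_2,w)=(e^{is}z_1,z_2,e^{is}w)\). Then \(M\) is \SST, the
action is free and structure preserving, and \textup{(a)--(c)} hold. However,
there is no global \(G\)-moment map.
\end{proposition}

\begin{proof}
The product is \ST with \(dF=0\), so \(c=\eta\wedge d\eta\). This form is
closed, being pulled back from \(S^3\). The action preserves the structure,
and is free since \((z_1,w)\neq0\). Its generator \(X\) equals \(\xi\) at the
point \((1,0,0)\). There \(\vp X=0\), which rules out a global \(G\)-moment
map.

For (c), write \(\theta_j=\arg z_j\) and \(t=|z_1|^2\). Then
\(\eta=t\,d\theta_1+(1-t)\,d\theta_2\) and
\(c=dt\wedge d\theta_1\wedge d\theta_2\). The smooth invariant form
\(\alpha_X=|z_2|^2d\theta_2\) satisfies
\(d\alpha_X=-dt\wedge d\theta_2=X\hook c\) and \(\alpha_X(X)=0\).

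For (b), restrict to the invariant sphere \(\{(0,1)\}\times S^5\). Its
equivariant cohomology is \(H^*(\bC P^2)\), and a generator of \(S^2(\g^*)\)
is sent to a non-zero multiple of the square of the hyperplane class. So the
only exact \(p\) is zero, and \(\sigma=0\) will do.

For (a), note that the basic forms are the forms on the space of leaves
\[ B=(\bC P^1\times\bC^3)\setminus\{([0:1],0)\}. \]
This is covered by \(\{z_1\neq0\}\cong\bC^4\) and
\(\{z_2\neq0\}\cong\bC^4\setminus\{0\}\). Both sets have \(H^1(\cO)=0\); for
the second, this is the classical vanishing of \(H^1(\bC^n\setminus\{0\},\cO)\)
for \(n\geqslant3\) (see \cite{Scheja}). By Laurent expansion in \(z_1/z_2\),
a holomorphic function on the intersection \(\bC^*\times\bC^3\) is a
difference of functions holomorphic on the two sets. The Mayer--Vietoris
sequence now gives \(H^1(B,\cO)=0\). Consequently, if \(d\tau\) has type
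\((1,1)\) on \(B\), then \(\tau^{0,1}=\overline\partial f\) and
\(\tau^{1,0}=\partial h\) for some functions \(f,h\), and
\(d\tau=\ddb(f-h)\).
\end{proof}

\paragraph{A corrected criterion}
The proof in \cite{CM} applies (a) to \(d\beta_X\), where
\(\beta_X=X^\flat+\alpha_X\). This form is basic and exact, but its basic
class need not vanish. In Proposition~\ref{prop:counter}, we have
\(\beta_X(\xi)=1\), and \(d\beta_X\) restricts on each \(\bC P^1\times\{w\}\),
\(w\neq0\), to the area form \(d\eta\). The proof also needs \(\sigma\) to be
basic. Once both points are added to the hypotheses, the argument of
\cite{CM}, which is modelled on \cite{GPP}, goes through as follows.

\begin{proposition}
Assume \textup{(a)--(c)}, with \(\sigma\) basic in \textup{(b)}, and with
\(\alpha_X(\xi)=-\eta(X)\) for all \(X\in\g\) in \textup{(c)}. Then \(M\) has
a global \(G\)-moment map.
\end{proposition}

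\begin{proof}
The \ST connection preserves \(g\), \(\xi\) and \(\vp\)
\cite[Theorem~8.2]{FI}, and so does \(\Ld_X\). Hence the endomorphism
\(D=\nabla_X-\Ld_X\) is skew-symmetric, kills \(\xi\) and commutes with
\(\vp\). Since \(X\) is Killing,
\[ 2g(DY,Z)=2g(\LC_YX,Z)+c(X,Y,Z)=d\beta_X(Y,Z). \]
So \(d\beta_X\) is basic of type \((1,1)\), and \(\beta_X\) itself is basic
because \(\beta_X(\xi)=0\). By (a), we can write
\(\beta_X=d^\vp\mu_X+\gamma_X\), with \(\mu_X\) real and basic, and
\(\gamma_X\) closed. We take \(\mu\) linear in \(X\), and make it equivariant
by averaging over \(G\). Equivariance gives
\(d(\gamma_X(X))=\Ld_X\gamma_X=0\), so \((d_G\gamma)_X=-\gamma_X(X)\) is an
element of \(S^2(\g^*)^G\). By (b), there is a basic equivariant \(\sigma\)
with \(d\sigma_X(\vp X)=\gamma_X(X)\). Then
\[ d(\mu+\sigma)_X(\vp X)=\beta_X(X)=g(X,X), \]
which is everywhere positive for \(X\neq0\), as the action is free. Thus
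\(\mu+\sigma\) is a global \(G\)-moment map.
\end{proof}

\end{document}
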